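\documentclass[a4paper,11pt,openany]{book}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\title{On the renormalization group of quantum field theory without a causal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

The purpose of this work is to remove the causal order from Borcherds' theory of Feynman measures \cite{Bor}. The main theorem of Palau's thesis \cite{Pal} says that the renormalization group is transitive on the Feynman measures of a cut local propagator. Herscovich's full account of the theory \cite{Her} gives a free and transitive action for local precut propagators, and existence for manageable propagators of cut type.

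These results rest on a distinction between future and past. So do the construction of Epstein and Glaser \cite{EG} and its extensions to globally hyperbolic spacetimes \cite{BF,HW,D1}. On Riemannian manifolds one uses instead that the propagator is smooth off the diagonal \cite{Cos,Nik,D3}. A metric of signature $(p,q)$ with $p,q\ge2$ has neither feature, and we know of no earlier renormalization to all orders on curved manifolds of such a signature.

We show that what matters is the absence of \emph{nets}. A net is a finite graph whose edges lie in the wave front set of the propagator and whose covectors add up to zero at every vertex. We prove three results.
\begin{enumerate}
\item For any symmetric propagator that has a Feynman measure, the renormalization group is transitive \emph{if and only if} there are no nets (Theorem \ref{transitive}). Cut local propagators on partially ordered spacetimes are a special case (Proposition \ref{cut}).
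\item If there are no nets and the propagator satisfies a scaling condition, which excludes infinitesimal nets, then Feynman measures exist and can be chosen to obey power counting (Theorem \ref{existence}).
\item On a pseudo-Riemannian manifold of dimension at least $3$ and of \emph{any signature}, the Feynman measures of a Feynman parametrix form exactly one orbit if and only if there are no null geodesic loops and no stationary null geodesic nets (Theorem \ref{main}).
\end{enumerate}
The last condition holds near each point of every such manifold. It holds globally for large families in all signatures, including some spacetimes with closed timelike curves. We treat bosonic fields, and make no claim about unitarity or local covariance.

Chapter 1 contains the analytic tools. Its extension lemma is a version of theorems of Brunetti--Fredenhagen \cite{BF} and Dang \cite{D2}, proved in the form we need.

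Chapter 2 introduces nets and Feynman measures and proves existence. Our Gaussian condition is modelled on the factorization axiom of Euclidean renormalization \cite{Nik,D3}. Graphs carrying covectors are familiar from Landau singularities \cite{CN} and from the microlocal spectrum condition \cite{BFK}; a net is such a graph with no external momenta.

Chapter 3 studies the action of the renormalization group, with the usual induction of the main theorem of renormalization \cite{PS,DF,Bor}, and then turns to pseudo-Riemannian manifolds.

\chapter{Preliminary results}

\section{Products of distributions}

Our reference for wave front sets is \cite[Chapter 8]{Hor}. A \emph{cone} is a closed subset of $\R^N\setminus0$ invariant under positive dilations. We call cones $\Sigma_1,\dots,\Sigma_m$ \emph{independent} if $\sum\zeta_l=0$ with $\zeta_l\in\Sigma_l\cup\{0\}$ forces every $\zeta_l=0$. We then write $\Sigma_1+\dots+\Sigma_m$ for the cone of nonzero sums of this form.

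Suppose that the fibres $\WF_z(u_1),\dots,\WF_z(u_m)$ are independent. Then the product $u_1\cdots u_m$ is defined near $z$, it does not depend on order or bracketing, and its wave front set at $z$ lies in the sum of the fibres.

Let $\cD'_\Gamma$ be the space of distributions with wave front set in $\Gamma$. A subset is \emph{bounded} if it is bounded in $\cD'$ and the estimates of rapid decrease defining $\cD'_\Gamma$ hold uniformly on it. Smooth functions are sequentially dense in $\cD'_\Gamma$. Products and pull-backs allowed by the wave front sets are sequentially continuous \cite[\S8.2]{Hor} and send bounded sets to bounded sets \cite{BDH}.

\section{Families of distributions}

\begin{defi}
Let $v_r$ be distributions defined near $z\in\R^N$ for all small $r>0$. The family has \emph{type $(s,\Sigma)$ at $z$} if the following holds. For every $s'>s$ and every cone $\Sigma'$ that is a neighbourhood of the cone $\Sigma$, there are an open set $U\ni z$ and $r_0>0$ such that $\{r^{s'}v_r:r<r_0\}$ is bounded in $\cD'_{U\times\Sigma'}(U)$.
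\end{defi}

A bounded family of smooth functions has type $(0,\emptyset)$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] Differentiation and multiplication by $\log r$ preserve the type. A sum of families of types $(s_1,\Sigma_1)$ and $(s_2,\Sigma_2)$ has type $(\max s_l,\Sigma_1\cup\Sigma_2)$.
\item[(b)] A product of families of types $(s_l,\Sigma_l)$, with independent cones, has type $(\sum s_l,\sum\Sigma_l)$.
\item[(c)] Let $\Phi_r(z')$ be smooth in $(r,z')$ near $(0,z)$, with $\Phi_0$ a submersion at $z$. If $v_r$ has type $(s,\Sigma)$ at $\Phi_0(z)$, then $\Phi_r^*v_r$ has type $(s,d\Phi_0(z)^T\Sigma)$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), compactness gives $|\sum\zeta_l|\ge c\sum|\zeta_l|$ for some $c>0$. Hence small conic neighbourhoods of the $\Sigma_l$ are still independent, and their sum lies in a prescribed conic neighbourhood of $\sum\Sigma_l$. Now use that products preserve boundedness.

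For (c), first pull $v_r$ back by the fixed submersion $(\tau,z')\mapsto\Phi_\tau(z')$. Next translate by $r$ in $\tau$. This preserves the type, since it only changes the phase of the Fourier transform of a compactly supported piece. Finally restrict to $\tau=0$, which is allowed because $d\Phi_0(z)^T$ is injective.
\end{proof}

\section{Extension of distributions}

We use coordinates $(x,h)\in\R^d\times\R^D$ with dual coordinates $(\xi,\eta)$. Put $u_r(x,h)=u(x,rh)$ and $\cN=\{\xi=0,\ \eta\neq0\}$, and let $\delta_0$ be the Dirac mass in $h$.

\begin{lemma}\label{extension}
Let $u$ be a distribution on $\{0<|h|<\varepsilon_0\}$ that vanishes for $x$ outside a compact set $X$. Suppose that at every point with $h\ne0$ the family $u_r$ has type $(s,\Sigma)$, for a cone $\Sigma$ that depends on the point and contains no covector $(\xi,0)$. Then $u$ has an extension $\bar u$ across $h=0$, vanishing for $x\notin X$, such that at every point $(x,0)$
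\[
\WF_{(x,0)}(\bar u)\subset\cN\qquad\text{and}\qquad \bar u_r\text{ has type }(s,\cN).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the least nonnegative integer with $\ell>s-D$. It is enough to consider $s<s'<\ell+D$. Take $\theta\in C_c^\infty(\{|h|<1\})$ equal to $1$ for $|h|\le1/2$. Put $\psi(h)=\theta(h)-\theta(2h)$, $r_j=2^{-j}$ and $v_j=\psi u_{r_j}$.

By compactness of $X\times\operatorname{supp}\psi$ there are $j_0$, $m$ and $c>0$ such that, for $j\ge j_0$, $|\beta|\le\ell$ and all $k$,
\begin{equation}\label{est}
|\partial_\eta^\beta\hat v_j(\xi,\eta)|\le
\begin{cases}
C\,r_j^{-s'}(1+|\xi|+|\eta|)^m&\text{everywhere},\\
C_k\,r_j^{-s'}(1+|\xi|)^{-k}&\text{if }|\eta|\le c|\xi|.
\end{cases}
\end{equation}
Fix $j_0$ for one value of $s'$. It then serves for every $s'$, because finitely many $j$ can be absorbed into $m$, $c$ and the constants.

Subtracting from $\hat v_j$ its Taylor polynomial of degree $<\ell$ at $\eta=0$ gives
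\[
\tilde v_j=v_j-\sum_{|\beta|<\ell}c_{j\beta}(x)\,\partial^\beta\delta_0(h).
\]
By \eqref{est}, the functions $r_j^{s'}c_{j\beta}$ are bounded in $C^\infty$, and they are supported in $X$. By Taylor's formula, the Fourier transform of $\tilde v_j$ obeys both bounds in \eqref{est} with an extra factor $|\eta|^\ell$. Define
\[
\bar u=\bigl(1-\theta(h/r_{j_0})\bigr)u+\sum_{j\ge j_0}\tilde v_j(x,h/r_j).
\]
This equals $u$ for $h\ne0$. Convergence follows from the estimates below with $r=1$.

Let $0<r\le1$ and $0<\varepsilon\le1$. The first term of $\bar u_r$ vanishes on a fixed neighbourhood of $h=0$. The $j$th term of the series is $\tilde v_j(x,h/b)$ with $b=r_j/r$, and its Fourier transform is $b^D\widehat{\tilde v_j}(\xi,b\eta)$.

If $b\le\varepsilon$, this transform is bounded by $r^{-s'}b^{D+\ell-s'}|\eta|^\ell$ times $C(1+|\xi|+|\eta|)^m$ everywhere, and times $C_k(1+|\xi|)^{-k}$ for $|\eta|\le c|\xi|/\varepsilon$. The exponent of $b$ is positive. So $r^{s'}$ times the sum of these terms is bounded in $\cD'$, and its Fourier transform decreases rapidly in $\{|\eta|\le c|\xi|/\varepsilon\}$, uniformly in $r$.

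If $b>\varepsilon$, then on $\{|h|<\varepsilon/4\}$ the term equals
\[
-\sum_{|\beta|<\ell}b^{D+|\beta|}c_{j\beta}(x)\,\partial^\beta\delta_0(h).
\]
Its coefficients are $O(r^{-s'}b^{D+|\beta|-s'})$ in $C^\infty$. Now the exponent of $b$ is negative, so their sum over $b>\varepsilon$ is $O_\varepsilon(r^{-s'})$ in $C^\infty$. These terms therefore contribute only directions in $\cN$.

The cones $\{|\eta|\ge c|\xi|/\varepsilon\}$ shrink to $\cN$ as $\varepsilon\to0$. This gives the type of $\bar u_r$, and the case $r=1$ gives the wave front set of $\bar u$.
\end{proof}

\chapter{Feynman measures without a causal order}

\section{Lagrangians}

We follow \cite{Bor,Pal}, with jets of all orders. Let $M$ be a second countable Hausdorff manifold of dimension $d\ge1$, with density bundle $\omega$. Classical fields $\varphi$ are the smooth sections of a complex vector bundle $F$ of finite rank.

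Let $\cP$ be the bundle of polynomials in $\varphi$ and its derivatives, written $SJ\Phi$ in \cite{Bor}. It is the union of the finite rank bundles $\cP_m$ of polynomials whose degree and jet order are at most $m$. In a chart with a frame of $F$, it has a basis of \emph{monomials} in the $\partial^\alpha\varphi^a$.

The space of local actions is $\cL=\bigcup_m\Gamma_c(\omega\otimes\cP_m)$. An element $A\in\cL$ assigns a density $A(\varphi)$ to each field. The symmetric algebra $S\cL$ is a coalgebra in which $\cL$ is primitive. The translations $(\tau_\varphi A)(\psi)=A(\psi+\varphi)$ extend multiplicatively to $S\cL$ and encode the coaction of $\cP$.

A linear map $\delta:S\cL\to\mathbb C$ is \emph{continuous} if for each finite set $I$
\[
\delta\Bigl(\prod_{i\in I}A_i\Bigr)=\Bigl\langle t_I,\bigotimes_{i\in I}A_i\Bigr\rangle ,
\]
where $t_I$ is a symmetric distribution on $M^I$ with values in the dual of $\cP^{\boxtimes I}$. We write $t_n$ when $I=\{1,\dots,n\}$. The \emph{coefficients} of $t_I$ are its values on tuples of monomials. We call $t_I$ \emph{smooth on the diagonal} if, over each point $(x,\dots,x)$, every covector $(\xi_i)$ in the wave front set of a coefficient satisfies $\sum\xi_i=0$.

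The coproduct of $\cP$, for which the $\partial^\alpha\varphi^a$ are primitive, makes the dual of $\cP^{\boxtimes I}$ a bundle of commutative algebras. For $J\subset I$ we view $t_J$ as a distribution on $M^I$, by evaluating at $\varphi=0$ in the other slots.

\section{Propagators and nets}

\begin{defi}
A \emph{propagator} is a symmetric distributional section $K$ of $F\boxtimes F$ over $M^2\setminus\Diag$.
\end{defi}

Let $K_{ij}$ have the coefficient $\partial_{x_i}^\alpha\partial_{x_j}^\beta K^{ab}(x_i,x_j)$ on the tuple with $\partial^\alpha\varphi^a$ in slot $i$, $\partial^\beta\varphi^b$ in slot $j$ and $1$ elsewhere. Its other coefficients are zero.

\begin{defi}
An \emph{edge} is a quadruple $(x,y;\xi,\eta)$ with $x\ne y$, a covector $\xi$ at $x$ and a covector $\eta$ at $y$. A \emph{net} in a set $\Lambda$ is a nonempty finite family of edges from $\Lambda$ such that the covectors attached to each point add up to zero. The endpoints of the edges are its \emph{vertices}. A net of $K$ is a net in $\WF(K)$.
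\end{defi}

The next condition is used only for existence and power counting.

\begin{defi}\label{regular}
Let $\kappa\ge0$. A propagator is \emph{regular of dimension $\kappa$} if $M$ is covered by charts with frames in which:
\begin{enumerate}
\item at each $(x,h)$ with $h\neq0$, the components of $K_r(x,h)=K(x,x+rh)$ have type $(2\kappa,\Sigma_{x,h})$ for some cone $\Sigma_{x,h}$;
\item for each $x$ there is no net in the following set of edges in $\R^d$:
\[
\Lambda_x=\{(y,y';-\eta,\eta): y\ne y',\ (\xi,\eta)\in\Sigma_{x,y'-y}\text{ for some }\xi\}.
\]
\end{enumerate}
\end{defi}

A single edge with zero covectors is a net. So the second condition also excludes covectors $(\xi,0)$ from $\Sigma_{x,h}$.

\section{Feynman measures}

For a partition $\pi$ of $I$, let $C_\pi\subset M^I$ be the open set where $x_i\neq x_j$ whenever $i$ and $j$ lie in different blocks. Consider on $C_\pi$ the expression
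\[
W_\pi=\prod_{J\in\pi}t_J\cdot\exp\Bigl(\sum K_{ij}\Bigr),
\]
where the sum runs over the unordered pairs $\{i,j\}$ that lie in different blocks. This is Wick's rule. Each coefficient of $W_\pi$ is a finite sum of products, and each product consists of one coefficient of every $t_J$ and some derivatives of $K$.

For $x\in M^I$, let $\pi(x)$ be the partition that groups equal points. We call $x$ \emph{free} if no net of $K$ has all its vertices among the $x_i$.

\begin{lemma}\label{products}
Suppose that $x$ is free and that the $t_J$, $J\in\pi(x)$, are smooth on the diagonal. Then, in each product occurring in $W_{\pi(x)}$, the wave front sets of the factors at $x$ are independent.
\end{lemma}

\begin{proof}
Choose a covector, possibly zero, for each factor, and suppose that their sum is zero. Add the components of this sum over a block $J$. The covector of $t_J$ contributes zero. So the nonzero covectors of the factors coming from $K$, if there are any, form a net. Since $x$ is free, there are none. The remaining covectors involve disjoint sets of indices, so each of them vanishes.
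\end{proof}

\begin{defi}\label{measure}
A \emph{Feynman measure} of $K$ is a continuous linear map $\delta:S\cL\to\mathbb C$ with $\delta(1)=1$ such that:
\begin{enumerate}
\item every $t_I$ is smooth on the diagonal, so in particular $t_1$ is smooth;
\item (non-degeneracy) the function $t_1(1)$ has no zeros;
\item (Gaussian condition) at every free $x\in M^I$, each coefficient of $t_I$ has the same germ as the corresponding coefficient of $W_{\pi(x)}$.
\end{enumerate}
It is \emph{reduced} if $\delta(A)=\int A(0)$ for all $A\in\cL$.
\end{defi}

If $x$ is not free, then a net at $x$ is a Feynman graph whose propagators violate the wave front criterion, and we impose no condition there. We do not study finer notions of product at such points.

\begin{lemma}\label{glue}
Suppose that $K$ has no nets and that the $t_J$ with $|J|<n$ satisfy conditions 1 and 3. Let $\pi$ be a partition of $\{1,\dots,n\}$ with at least two blocks. Then $W_\pi$ is defined on all of $C_\pi$, and its germ at $x$ is that of $W_{\pi(x)}$.
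\end{lemma}

\begin{proof}
The partition $\pi(x)$ refines $\pi$. Substitute the Gaussian condition for each $t_J$, $J\in\pi$. Since the exponential turns sums into products, we obtain $W_{\pi(x)}$ with its products bracketed differently. By Lemma \ref{products} all bracketings are defined and agree.
\end{proof}

We now compare this with the causal definition. Let $\preceq$ be a closed partial order on $M$, and let $\Delta$ be a distributional section of $F\boxtimes F$ over $M^2$. Assume that $\Delta$ is \emph{local}, that is, equal to its transpose on incomparable pairs. Assume also that it is \emph{cut}. Of this property we use only that there are closed convex sets $V_x\subset T_x^*M$, stable under positive dilations and containing no line, with
\[
(x,y;\xi,\eta)\in\WF(\Delta)\ \Longrightarrow\ -\xi\in V_x\setminus0,\quad\eta\in V_y\setminus0 .
\]
Zero covectors are excluded so that the products in the Gaussian condition of \cite{Bor,Pal} exist. In our notation that condition reads
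\begin{equation}\label{causal}
t_{I\sqcup J}=t_I\,t_J\exp\Bigl(\sum_{i\in I,\,j\in J}\Delta_{ij}\Bigr)
\quad\text{where }x_i\npreceq x_j\text{ for all }i\in I,\ j\in J.
\end{equation}

\begin{prop}\label{cut}
There is a unique propagator $K$ equal to $\Delta$ on $\{x\npreceq y\}$. It has no nets, and in Definition \ref{measure} condition 3 may be replaced by \eqref{causal}.
\end{prop}

\begin{proof}
By antisymmetry, the open sets $\{x\npreceq y\}$ and $\{y\npreceq x\}$ cover $M^2\setminus\Diag$. By locality, $\Delta$ and its transpose glue to give $K$. At a maximal vertex $p$ of a net, all covectors would lie in $-V_p\setminus0$, so they could not add up to zero.

Condition 3 implies \eqref{causal} by Lemma \ref{glue} with $\pi=\{I,J\}$. Conversely, assume \eqref{causal} and argue by induction on the number of points. On the diagonal, condition 3 is a tautology. If $x$ is off the diagonal, let $I$ be the block of a maximal point and $J$ its complement. Then \eqref{causal} applies at $x$, and by Lemma \ref{glue} its right side has the germ of $W_{\pi(x)}$.
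\end{proof}

\section{Existence of Feynman measures}

Give $\partial^\alpha\varphi^a$ the dimension $\kappa+|\alpha|$. The \emph{dimension} of a monomial, or of a coefficient of $t_n$, is the sum of the dimensions of all the factors involved. In a chart, for a distribution $u$ in $n$ points, put
\[
u_r(x,h)=u(x,x+rh_2,\dots,x+rh_n),\qquad h\in\R^D,\quad D=d(n-1).
\]
We set $h_1=0$. The variable $\xi$ dual to $x$ is the total covector. A Feynman measure \emph{obeys power counting} if $r^su_r$ is bounded in $\cD'$ near each point $(x,0)$, for every coefficient $u$ of dimension $w$ and every $s>w$.

\begin{thm}\label{existence}
A regular propagator without nets has a reduced Feynman measure that obeys power counting.
\end{thm}

\begin{proof}
We construct the $t_n$ by induction, with the following additional property.
\begin{itemize}
\item[(S)] If $u$ is a coefficient of dimension $w$, then $u_r$ has type $(w,\cN)$ at every point $(x,0)$.
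\end{itemize}

First we check that (S) is intrinsic. A change of chart $f$ acts through
\[
\Phi_r(x,h)=\bigl(f(x),\ ((f(x+rh_i)-f(x))/r)_{i\ge2}\bigr).
\]
A permutation of the points acts through $(x,h)\mapsto(x+rh_i,(h_j-h_i)_{j\ne i})$, up to reordering. Both are smooth families of diffeomorphisms up to $r=0$, and both preserve $\{h=0\}$. Moreover, a change of chart or frame turns a monomial into a smooth combination of monomials of no larger dimension. By Lemma \ref{rules}, all these operations preserve (S).

Let $t_1$ be evaluation at $\varphi=0$. Let $n\ge2$ and suppose that the $t_J$ with $|J|<n$ have been constructed. By Lemma \ref{glue}, the $W_\pi$ with at least two blocks glue to a symmetric distribution $t^\circ$ on $M^n\setminus\Diag$, where $\Diag=\{x_1=\dots=x_n\}$.

We claim that, in a chart as in Definition \ref{regular}, each coefficient of $t^\circ$ of dimension $w$ satisfies the type hypothesis of Lemma \ref{extension} with $s=w$. Fix $(x,h)$ with $h\ne0$, and let $\pi$ group the equal entries of $(h_1,\dots,h_n)$. It has at least two blocks. On a fixed neighbourhood of $(x,h)$ we have $t^\circ_r=(W_\pi)_r$ for all small $r$.

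Identify covectors in $h$ with tuples $(\eta_1,\dots,\eta_n)$ whose sum is zero. A product in $(W_\pi)_r$ has two kinds of factors.
\begin{itemize}
\item A coefficient of $t_J$ is the pull-back of its own rescaled family by the map $(x+rh_i,(h_j-h_i)_{j\in J\setminus\{i\}})$, where $i=\min J$. At $r=0$ this map is a submersion that sends our point to $(x,0)$. By (S), the cone of the factor consists of covectors with $\xi=0$ and with $(\eta_j)$ supported in $J$, of sum zero.
\item A derivative of $K$ is the pull-back of $(\partial_x-r^{-1}\partial_h)^\alpha(r^{-1}\partial_h)^\beta K_r$ by $(x+rh_i,h_j-h_i)$. Its exponent is $2\kappa+|\alpha|+|\beta|$. Its covectors have $-\eta$ in slot $i$ and $\eta$ in slot $j$, where $(h_i,h_j;-\eta,\eta)\in\Lambda_x$.
\end{itemize}

Choose a covector, possibly zero, for each factor, and suppose that the $\eta$-part of their sum vanishes. Add components over each block. The nonzero covectors of the second kind, if there are any, give a net in $\Lambda_x$. So there are none. Those of the first kind have disjoint supports and $\xi=0$, so they vanish too.

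Hence the cones are independent, and their sum contains no covector $(\xi,0)$. The exponents add up to $w$. Lemma \ref{rules} now proves the claim.

Take a locally finite partition of unity $(\chi_\nu)$ with compact supports in such charts. Extend each coefficient of $\chi_\nu(x_1)t^\circ$ across the diagonal by Lemma \ref{extension}. Add over $\nu$ and average over permutations. The result $t_n$ is symmetric, smooth on the diagonal, and satisfies (S). It extends $t^\circ$, so it satisfies the Gaussian condition.
\end{proof}

\chapter{Renormalization}

\section{The renormalization group}

A coalgebra endomorphism $\rho$ of $S\cL$ with $\rho(1)=1$ is the same as a sequence of symmetric multilinear maps $\rho_n:\cL^n\to\cL$, by the formula
\begin{equation}\label{rho}
\rho(A_1\cdots A_n)=\sum_\pi\prod_{J\in\pi}\rho_{|J|}\bigl((A_j)_{j\in J}\bigr).
\end{equation}
It is invertible when $\rho_1$ is. The components of the inverse are then finite sums of composites of $\rho_1^{-1}$ and the $\rho_n$; see \cite[\S1.1.3]{Pal}.

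We call a multilinear map \emph{differential} if, on each $\cP_m$ and over each relatively compact open set, it is a polydifferential operator of finite order between bundles of finite rank.

\begin{defi}
A \emph{renormalization} is such a $\rho$ with three properties: it commutes with all $\tau_\varphi$; each $\rho_n$ is differential; and $\rho_1$ acts on $\Gamma_c\omega$ as multiplication by a function $\lambda$ without zeros.
\end{defi}

The following is Borcherds' description of the group, adapted to differential operators.

\begin{lemma}
Put $z_n(A_1,\dots,A_n)=\rho_n(A_1,\dots,A_n)(0)$. This identifies the renormalizations with the sequences of symmetric differential maps $z_n:\cL^n\to\Gamma_c\omega$ for which $z_1$ acts on $\Gamma_c\omega$ as a function without zeros. The renormalizations form a group $G$.
\end{lemma}

\begin{proof}
Commutation with the translations is equivalent to
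\begin{equation}\label{z}
\rho_n(A_1,\dots,A_n)(\varphi)=z_n(\tau_\varphi A_1,\dots,\tau_\varphi A_n).
\end{equation}
For any differential $z_n$, the right side is a polynomial in the derivatives of $\varphi$, so it defines a differential $\rho_n$. By \eqref{z}, $\rho_1-\lambda$ strictly lowers the degree in $\varphi$. Hence $\rho_1$ has a differential inverse, given by a geometric series that is finite on each $\cP_m$. So inverses and composites of renormalizations are renormalizations.
\end{proof}

Adding a total derivative to $z_n$ does not change its integral. To remove this redundancy, call $z_n$ \emph{normalized} if for all $f\in C^\infty(M)$
\[
\int f\,z_n(A_1,\dots,A_n)=\frac1n\sum_i\int z_n(A_1,\dots,fA_i,\dots,A_n).
\]
A renormalization is normalized if all its $z_n$ are.

\begin{lemma}\label{counterterm}
Let $c$ be a symmetric continuous $n$-linear form on $\cL$ that is supported on the diagonal and smooth on the diagonal. Then $c=\int z_n$ for a unique normalized symmetric differential map $z_n$.
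\end{lemma}

\begin{proof}
Locally each coefficient of $c$ is a finite sum $\sum c_\beta(x)\partial^\beta\delta_0(h)$ \cite[Theorem 2.3.5]{Hor}. Up to a constant, $c_\beta$ is obtained by multiplying by $h^\beta$ and integrating over $h$. It is smooth, because the wave front set contains no covector $(\xi,0)$.

Therefore $f\mapsto c(fA_1,A_2,\dots,A_n)$ is a smooth density that depends differentially on the $A_i$. By symmetry the same holds in each slot. The formula
\[
\int fz_n(A_1,\dots,A_n)=\frac1n\sum_ic(A_1,\dots,fA_i,\dots,A_n)
\]
defines a map with the required properties, and it is forced by them.
\end{proof}

\section{The action on Feynman measures}

\begin{prop}\label{action}
If $\delta$ is a Feynman measure of $K$ and $\rho\in G$, then $\delta\circ\rho$ is a Feynman measure of $K$. Every orbit contains a reduced measure.
\end{prop}

\begin{proof}
By \eqref{rho}, a coefficient of $\delta\circ\rho$ is locally a finite sum of terms
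\begin{equation}\label{push}
\partial^\beta\iota_{\pi*}(fu).
\end{equation}
Here $f$ is smooth, $u$ is a coefficient of $t_{|\pi|}$, and $\iota_\pi:M^{|\pi|}\to M^n$ is a partial diagonal. A covector in the wave front set of \eqref{push} has block sums in $\WF(u)\cup0$. This gives smoothness on the diagonal. The function $t_1(1)$ is multiplied by $\lambda$, which gives non-degeneracy.

We next restate the Gaussian condition. For $B\in S\cL$, let $T_\delta B$ be the polynomial functional $\varphi\mapsto\delta(\tau_\varphi B)$. Choose smooth symmetric kernels $K^\nu$ converging to $K$ in $\cD'_{\WF(K)}(M^2\setminus\Diag)$. For polynomial functionals with disjoint compact supports, put
\[
\langle T_1,\dots,T_k\rangle_\nu=
\exp\Bigl(\sum_{a<b}\langle K^\nu,\partial_{\varphi_a}\otimes\partial_{\varphi_b}\rangle\Bigr)
\prod_aT_a(\varphi_a)\Big|_{\varphi_1=\dots=\varphi_k=0}.
\]
Let $B_1,\dots,B_k$ be products of local actions supported in disjoint open sets, and let $\pi$ be the corresponding partition of the factors. Then $\langle T_\delta B_1,\dots,T_\delta B_k\rangle_\nu$ is the value on $B_1\cdots B_k$ of $W_\pi$ with $K^\nu$ in place of $K$. Indeed, both are the same sum over pairings of fields in different blocks.

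Fix a free tuple of distinct points $p_1,\dots,p_k$. By Lemma \ref{products} and sequential continuity, the Gaussian condition at all $x$ with underlying set $\{p_1,\dots,p_k\}$ is equivalent to the following statement. For each $m$ there are disjoint neighbourhoods $U_a$ of the $p_a$ such that
\begin{equation}\label{wick}
\delta(B_1\cdots B_k)=\lim_\nu\,\langle T_\delta B_1,\dots,T_\delta B_k\rangle_\nu
\end{equation}
whenever each $B_a$ is a sum of products of between $1$ and $m$ elements of $\Gamma_c(U_a,\omega\otimes\cP_m)$.

The map $\rho$ does not enlarge supports. Near the $p_a$, it sends such $B_a$ to elements of the same kind for some $m'$ depending on $m$. It is multiplicative on disjoint supports, by \eqref{rho}. Finally $T_{\delta\circ\rho}B=T_\delta(\rho B)$, because $\rho$ commutes with $\tau_\varphi$. So \eqref{wick} for $\delta$ and $m'$ gives \eqref{wick} for $\delta\circ\rho$ and $m$.

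For the last assertion, take $z_1=t_1$ and $z_n=0$ for $n\ge2$. Then $\delta(A)=\int(\rho_1A)(0)$ for $A\in\cL$, so $\delta\circ\rho^{-1}$ is reduced.
\end{proof}

\begin{thm}\label{transitive}
Let $K$ be a propagator that has a Feynman measure.
\begin{enumerate}
\item[(a)] If $K$ has no nets, then $G$ acts transitively on its Feynman measures. More precisely, for a reduced $\delta$, the map $\rho\mapsto\delta\circ\rho$ is a bijection from the normalized renormalizations onto the Feynman measures.
\item[(b)] If $K$ has a net, there are uncountably many orbits.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\delta'$ be a Feynman measure. For $n\ge2$, let $\rho^{<n}$ be the renormalization given by $z_1,\dots,z_{n-1},0,0,\dots$. Since $\delta$ is reduced, \eqref{rho} shows that $\delta\circ\rho=\delta'$ holds in degree $n$ exactly when
\[
\int z_n=c_n,\qquad\text{where }c_1=\delta'|_{\cL}\text{ and }
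c_n=(\delta'-\delta\circ\rho^{<n})|_{S^n\cL}.
\]
In degree one, the unique normalized solution is $z_1=t_1'$. It is admissible by non-degeneracy.

Suppose that the equations are solved in degrees below $n$. Then $\delta'$ and $\delta\circ\rho^{<n}$ are Feynman measures that agree in those degrees. Every configuration is free, so the Gaussian condition shows that $c_n$ is supported on the diagonal. It is also smooth on the diagonal. Lemma \ref{counterterm} gives a unique normalized $z_n$.

(b) Let $p_1,\dots,p_k$ be the vertices of a net, so that $k\ge2$. Let $e_i(A)$ be the value of $A(0)$ at $p_i$, in a fixed trivialization of $\omega$. Given a Feynman measure $\delta$ and $c\in\mathbb C$, define $\delta^c$ by adding
\[
c\sum_{\sigma\in S_k}\prod_ie_i(A_{\sigma(i)})
\]
to $\delta$ in degree $k$. This changes only the germs of $t_k$ at the orderings of $(p_1,\dots,p_k)$. Those germs enter no condition of Definition \ref{measure}, so $\delta^c$ is a Feynman measure.

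Suppose that $\delta^c\circ\rho=\delta^{c'}$. Restricting to $\Gamma_c\omega$ gives $\lambda=1$. Then $\rho$ fixes every product of $k$ densities with disjoint supports, and so $c=c'$.
\end{proof}

\begin{rem}
With Proposition \ref{cut}, part (a) gives the transitivity theorem for cut local propagators. Two differences from the formulation in \cite{Pal} are necessary.

First, the $z_n$ must be allowed to contain derivatives. The $C^\infty(M)$-multilinear ones are normalized, so by the bijection in (a) they reach only some of the measures.

Second, antisymmetry of $\preceq$ cannot be dropped. If all pairs of points are related, \eqref{causal} is empty and the proof of (b) applies.
\end{rem}

\begin{coro}\label{power}
In Theorem \ref{transitive}(a), suppose that $\rho$ is normalized and that $\delta$ and $\delta\circ\rho$ obey power counting. Then on monomials of total dimension $w$, the operator $z_n$ has total order at most $w-d(n-1)$, and it vanishes if this number is negative. In particular, each $\rho_n$ sends local actions of dimension at most $d$ to local actions of dimension at most $d$.
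\end{coro}

\begin{proof}
The operator $z_1$ has order zero. Suppose that $z_m$ satisfies the bound, and let $Y_1,\dots,Y_m$ be monomials. By \eqref{z}, $\rho_m(f_1Y_1,\dots,f_mY_m)$ is a smooth combination of terms $\partial^{\beta_1}f_1\cdots\partial^{\beta_m}f_m\,Y$ with
\begin{equation}\label{dim}
\sum|\beta_i|+\dim Y\le\sum\dim Y_i-d(m-1).
\end{equation}

Assume the bound for all $m<n$. In \eqref{push}, the push-forward raises the scaling exponent by $d(n-|\pi|)$, and the derivative raises it by $|\beta|$. By \eqref{dim}, $\delta\circ\rho^{<n}$ therefore obeys power counting, and hence so does $c_n$.

A coefficient $\sum c_\beta\partial^\beta\delta_0$ of $c_n$ rescales to $\sum r^{-d(n-1)-|\beta|}c_\beta\partial^\beta\delta_0$. So $c_\beta=0$ for $|\beta|>w-d(n-1)$, and the proof of Lemma \ref{counterterm} gives the bound for $z_n$. The last assertion follows from \eqref{dim}.
\end{proof}

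\section{Pseudo-Riemannian manifolds}

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of any signature, with $d\ge3$. Let $F$ be the trivial line bundle and $P=\Box_g+V$, with $V$ a smooth function. Null geodesics are understood to be nonconstant. Put
\[
\Lambda_g=\{(\gamma(0),\gamma(T);-\dot\gamma(0)^\flat,\dot\gamma(T)^\flat):
\gamma:[0,T]\to M\text{ a null geodesic},\ T>0\}.
\]
A \emph{null loop} is such a segment with $\gamma(0)=\gamma(T)$; it may have a corner. A \emph{stationary null net} is a net in $\Lambda_g$. It is thus a finite family of null segments whose outgoing tangent vectors add up to zero at each vertex.

\begin{defi}
A \emph{Feynman parametrix} is a symmetric distribution $K$ on $M^2$ such that $P_yK-c\,\mathrm{Id}$ is smooth for some constant $c\neq0$, and
\[
\WF(K)=(N^*\Diag\setminus0)\cup\Lambda_g .
\]
We regard it as a propagator by restricting it to $M^2\setminus\Diag$.
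\end{defi}

Suppose that no maximal null geodesic stays in a compact set. Suppose also that, for each compact set, the null segments with endpoints in it lie in a fixed compact set. We call these the \emph{DH conditions}. Under them, Duistermaat and H\"ormander \cite[Theorem 6.5.3]{DH} construct a parametrix with this wave front set and show that it is unique modulo smooth kernels. Its transpose has the same properties, so its symmetrization is a Feynman parametrix.

The next lemma is the usual convexity argument for geodesic nets. It takes the place of a time function.

\begin{lemma}\label{convex}
Suppose that a smooth function $f$ satisfies $(f\circ\gamma)''>0$ along every null geodesic. Then there are no stationary null nets. In particular there are none for a constant metric on $\R^d$.
\end{lemma}

\begin{proof}
Pairing the two covectors of an edge with $\operatorname{grad}f$ gives $(f\circ\gamma)'(T)-(f\circ\gamma)'(0)>0$. Over a net these numbers would add up to zero. On $\R^d$, take for $f$ the square of the Euclidean norm.
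\end{proof}

To prove regularity we use Hadamard's construction and the comparison argument that Radzikowski \cite{Rad} gave in Lorentzian signature. For a related use of non-returning null geodesics in the linear theory in mixed signature, see \cite{SK}.

\begin{prop}\label{hadamard}
If there are no null loops, every Feynman parametrix is regular of dimension $(d-2)/2$.
\end{prop}

\begin{proof}
\emph{Step 1: a local parametrix.} Work near a point of the diagonal. Let $v$ be the components of $\exp_x^{-1}y$ in an orthonormal frame, and let $\sigma=Q(v)$ be the signed squared distance. Put $S_\lambda=(Q(v)+i0)^\lambda$. By \cite[Chapter III, \S2.4]{GS}, this family is meromorphic in $\lambda$ and holomorphic for $\operatorname{Re}\lambda>-d/2$. At $-d/2$ it has a simple pole, whose residue is a nonzero multiple of the Dirac mass at $v=0$.

Let $a=1-d/2$, and let $\Theta=|\det g|^{1/2}$ in the coordinates $v$. Let $P$ act in $y$. By the Gauss lemma, $g(\nabla\sigma,\nabla\sigma)=4\sigma$ and
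\[
L:=\Box\sigma-2d+2\nabla\sigma\cdot\nabla=4\,\Theta^{-1/2}(v\cdot\partial_v)\Theta^{1/2}.
\]
For smooth $u$, the chain rule for large $\operatorname{Re}\lambda$ and analytic continuation give
\begin{equation}\label{chain}
P(uS_\lambda)=S_\lambda Pu+\lambda S_{\lambda-1}\bigl(L+4(\lambda-a)\bigr)u .
\end{equation}
The equations $Lu_0=0$ and $(L+4j)u_j=-Pu_{j-1}$ have the smooth solutions
\[
u_0=\Theta^{-1/2},\qquad
u_j(x,v)=-\tfrac14\Theta^{-1/2}\int_0^1s^{j-1}(\Theta^{1/2}Pu_{j-1})(x,sv)\,ds .
\]

Let $E_j$ be the constant term at $\nu=0$ of the Laurent series of
\[
\frac{S_{a+j+\nu}}{(a+1+\nu)\cdots(a+j+\nu)} .
\]
There is at most a simple pole. When there is one, $a+j$ is a nonnegative integer and the residue is a multiple of the smooth function $\sigma^{a+j}$. So \eqref{chain} gives, modulo smooth functions,
\[
P(u_0E_0)\equiv E_0Pu_0+c_0\,\mathrm{Id},\qquad
P(u_jE_j)\equiv E_jPu_j-E_{j-1}Pu_{j-1}\quad(j\ge1).
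\]
Here $c_0\ne0$ because $a\ne0$. Hence $H_N=\sum_{j\le N}u_jE_j$ satisfies $PH_N\equiv c_0\,\mathrm{Id}+E_NPu_N$.

For $j\ge d$ we have $E_j\equiv b_j\sigma^{j-d}E_d$ with constants $b_j$. By Borel's lemma, choose a smooth $U(x,y,s)$ with Taylor series $\sum_{j\ge d}b_ju_js^{j-d}$ at $s=0$. Put
\[
H=H_{d-1}+U(x,y,\sigma)E_d .
\]
For each $k$, both $H-H_N$ and $E_N$ are $C^k$ when $N$ is large. So $PH-c_0\,\mathrm{Id}$ is smooth.

The distribution $H$ is a finite sum of smooth multiples of $S_\lambda$ and $\partial_\lambda S_\lambda$ with $\lambda\ge a$. Off the diagonal, its wave front set consists of positive multiples of $d\sigma$ over $\{\sigma=0\}$. Thus $\WF(H)\subset N^*\Diag\cup\Lambda_g$.

\emph{Step 2: comparison with $K$.} Let $R=K-(c/c_0)H$. Then $P_yR$ is smooth and $\WF(R)\subset N^*\Diag\cup\Lambda_g$. As there are no null loops, a point of $\WF(R)$ over the diagonal has the form $(x,x;-\eta,\eta)$.

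By elliptic regularity $\eta$ is null. Let $\gamma$ be the geodesic with $\dot\gamma(0)^\flat=\eta$. Propagation of singularities \cite[Theorem 26.1.1]{Hor} gives $(x,\gamma(s);-\eta,\dot\gamma(s)^\flat)\in\WF(R)$ for small $s<0$. This point is off the diagonal, so it lies in $\Lambda_g$. Its first covector identifies the geodesic as $\gamma$, so $\gamma(s)=\gamma(T)$ for some $T>0$. That is a null loop. Hence $R$ is smooth near the diagonal.

\emph{Step 3: scaling.} In any chart, $\sigma(x,x+rh)=r^2\tilde\sigma_r(x,h)$, where $\tilde\sigma_r$ is smooth up to $r=0$. The function $\tilde\sigma_0(x,h)=g_x(h,h)$ is a submersion for $h\ne0$. There $S_\lambda$ rescales to $r^{2\lambda}(\tilde\sigma_r+i0)^\lambda$, and $\partial_\lambda S_\lambda$ rescales to the $\lambda$-derivative of this expression.

By Lemma \ref{rules}, $K_r$ has type $(d-2,\Sigma_{x,h})$. Here $\Sigma_{x,h}$ is the positive ray of $d\tilde\sigma_0$ if $h$ is null, and is empty otherwise. The $\eta$-part of $d\tilde\sigma_0$ is $2h^\flat$. So $\Lambda_x$ is the set $\Lambda_{g_x}$ of the constant metric $g_x$, which has no nets by Lemma \ref{convex}.
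\end{proof}

\begin{thm}\label{main}
Let $K$ be a Feynman parametrix on a pseudo-Riemannian manifold of dimension $d\ge3$ and any signature. The following are equivalent.
\begin{enumerate}
\item[(i)] Feynman measures of $K$ exist, and the renormalization group acts transitively on them.
\item[(ii)] There are no null loops and no stationary null nets.
\end{enumerate}
When they hold, there is a reduced Feynman measure that obeys power counting with $\kappa=(d-2)/2$.
\end{thm}

\begin{proof}
Assume (ii). Then $K$ has no nets, and it is regular by Proposition \ref{hadamard}. Theorems \ref{existence} and \ref{transitive} give (i) and the last assertion.

Assume (i). By Theorem \ref{transitive} there are no stationary null nets. Take a reduced measure. The coefficient $t_2(\varphi,\varphi)$ equals $K$ off the diagonal.

Suppose that $\gamma:[0,T]\to M$ is a null loop at $x$. For small $\varepsilon>0$, the edge defined by $\gamma|_{[0,T-\varepsilon]}$ lies in the wave front set of this coefficient. That set is closed, so it contains $(x,x;-\dot\gamma(0)^\flat,\dot\gamma(T)^\flat)$. Smoothness on the diagonal gives $\dot\gamma(0)=\dot\gamma(T)$. Then $\gamma|_{[0,T-\varepsilon]}$ and $\gamma|_{[T-\varepsilon,T]}$ form a net, which is a contradiction.
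\end{proof}

For $d=4$, Corollary \ref{power} shows that counterterms for interactions of dimension at most $4$ again have dimension at most $4$. In this usual sense, $\varphi^4$ theory is renormalizable in every signature under condition (ii).

\begin{coro}
On each of the following manifolds, of dimension at least $3$, a Feynman parametrix exists and its Feynman measures form exactly one orbit.
\begin{enumerate}
\item[(a)] A sufficiently small coordinate ball around any point of any pseudo-Riemannian manifold.
\item[(b)] $(N_1\times N_2,\ g_1\oplus-g_2)$, where $N_1$ is a Cartan--Hadamard manifold and $N_2$ is any complete Riemannian manifold.
\item[(c)] The quadrics $\{\langle x,x\rangle=\pm1\}$ in $\R^{p,q}$, including anti-de Sitter space with its closed timelike curves.
\end{enumerate}
\end{coro}

\begin{proof}
In each case we check the DH conditions and the absence of null loops, and give a function $f$ for Lemma \ref{convex}.

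(a) Take the ball inside a convex normal neighbourhood on which $f=|x|^2$ has positive definite Hessian. Geodesics in the ball are injective and leave its compact subsets. A segment stays in any sublevel set of $f$ that contains its endpoints.

(b) The two projections of a null geodesic are geodesics with the same nonzero speed, and the first is minimizing. This gives the DH conditions and excludes loops. Take for $f$ the squared distance from a point of $N_1$.

(c) The null geodesics are affine lines of $\R^{p,q}$. Take for $f$ the square of the Euclidean norm.
\end{proof}

Finally, the condition on nets does not follow from the other conditions.

\begin{ex}
Let $\Gamma\subset S^2$ consist of three meridians meeting at angles $2\pi/3$ at the poles. On $\R^3$ take the metric $d\varrho^2+f(\varrho,\theta)^2g_{S^2}$, where $f=\varrho$ near $0$, $f(1,\cdot)=1$, and $\partial_\varrho f\ge0$ with equality exactly on $\{1\}\times\Gamma$.

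For instance, take $f=f_0(\varrho)+\varepsilon(\varrho-1)\chi(\varrho)w(\theta)$ with $\varepsilon>0$ small. Here $f_0=\varrho$ near $0$, $f_0(1)=1$, and $f_0'>0$ except that $f_0'(1)=0$. The cutoff $\chi\in C_c^\infty(0,2)$ equals $1$ near $1$, and the smooth function $w\ge0$ vanishes exactly on $\Gamma$.

The sphere $\{\varrho=1\}$ is round and its second fundamental form vanishes along $\Gamma$. So the three meridians are geodesics of length $\pi$. The Hessian of $\varrho^2$ is nonnegative, and it is positive definite off $\{1\}\times\Gamma$. On a complete geodesic in $\{\varrho\le2\}$, the function $\varrho^2$ would be bounded and convex, hence constant. The geodesic would then lie in $\Gamma$, which is impossible at the poles. By compactness, the geodesics of $B=\{\varrho<2\}$ have length bounded by some $L_0$.

Let $M=B\times(\R/2\pi m\mathbb Z)^q$, with $q\ge1$, an integer $m$ such that $2\pi m>L_0$, and the negative flat metric on the torus. The two projections of a null geodesic have equal length, so there are no null loops. The length bound and the convexity of $\varrho^2$ give the DH conditions, so a Feynman parametrix exists.

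For $k\in\mathbb Z/2m$, place a vertex over the point $(k\pi,0,\dots,0)$ of the torus, at the north pole if $k$ is even and at the south pole if $k$ is odd. Join consecutive vertices by the three null geodesics over the meridians, parametrized by $[0,\pi]$. The six outgoing tangent vectors at each vertex add up to zero. This is a stationary null net, so the Feynman measures on $M$ do not form a single orbit.
\end{ex}

\end{document}
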